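\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf LONG-RANGE ORDER IN QUASI-TWO-DIMENSIONAL\\[2pt]
HUBBARD MODEL WITH LONG-RANGE HOPPING}

\bigskip
{\bf Abstract}
\end{center}

Belkasri and Richard~\cite{BR} suggested that quasi-averages
$\av{c_{k\up}c_{-k\dn}}$ may survive at $T>0$ in a Hubbard system of finitely many layers. This is known to be impossible if $\sum_j|t_{ij}|\,|i-j|^2$ is bounded, the same condition as for bosons. We prove that for fermions it is the \emph{square} of the hopping that counts. Under a mild summability assumption, there is no long-range order at any $T>0$ if the electrical network with conductances $|t_{ij}|^2+|U_{ij}|^2$ is recurrent. In a film with couplings $O(|i-j|^{-\alpha})$, pair correlations decay at least as a power for every $\alpha>2$, where earlier results need $\alpha>4$. The criterion is sharp. For any number of layers we give a family of Hubbard models with on-site attraction which can superconduct at $T>0$ exactly when the criterion fails.

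\bigskip\bigskip

\noindent Layered superconductors are often modelled by a Hubbard Hamiltonian on one plane or a few. Hohenberg's theorem~\cite{Ho} forbids long-range order (LRO) in a plane at $T>0$. One may therefore ask what must be added to a plane before the Cooper-pair amplitude can be non-zero.

Belkasri and Richard~\cite{BR} argued that Bogoliubov's inequality gives no obstruction once there are three layers. Their final momentum sum, however, omits the whole plane $q_z=0$ instead of the single point $q=0$, and this plane carries the divergence. Gelfert and Nolting~\cite{GN} show that pairing is absent in films of any finite thickness when $|t_{ij}|$ has a finite second moment. In a plane, Koma and Tasaki~\cite{KT} proved power-law decay of correlations for hopping of finite range. This was extended to $t_{ij}\sim|i-j|^{-\alpha}$ with $\alpha>4$ by Macris and Ruiz~\cite{MR} and by Benassi, Fr\"ohlich and Ueltschi~\cite{BFU}. These conditions are the ones familiar from spin systems, where LRO is excluded by recurrence of the network whose conductances are the couplings themselves~\cite{MW}.

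A pair moves by two single hops, so one expects $|t_{ij}|^2$ to replace $|t_{ij}|$. Lobos, Tezuka and Garc\'{\i}a-Garc\'{\i}a~\cite{LTG} found such a doubling of the exponent, non-rigorously, in the ground state of a chain. Simulations of a planar model with very slowly decaying hopping show order at $T>0$~\cite{Liao}. We know of no corresponding theorem. The Pauli bound $\sum_j|\av{c^+_{i\sigma}c_{j\sigma}}|^2\le1$ alone reaches only $\alpha>3$, and the decay theorem of~\cite{HS} for thermal fermion correlations again needs $\alpha>4$ in a plane.

Below we prove the criterion with squared hopping at every temperature and interaction strength (Theorems 1 and 2). We then construct films which show that it is sharp (Theorem 3), and observe that it is false for bosons.

\section{LRO in Hubbard model}

\subsection{Hubbard model of fermions: absence of LRO}

Let $\Gamma\subset\mathbb Z^D$ and let $|\cdot|$ be the maximum norm. A film of $L$ layers is $\Gamma=\mathbb Z^2\times\{1,\dots,L\}$. On a finite set $\Lambda\subset\Gamma$ consider
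\begin{equation}
H=\sum_{i,j,\sigma}t_{ij}c^+_{i\sigma}c_{j\sigma}+\sum_{i,j}U_{ij}n_in_j ,
\qquad n_i=n_{i\up}+n_{i\dn}.
\label{H}
\end{equation}
Here $t$ is Hermitian and includes the chemical potential, and $U$ is real symmetric. Translation invariance is not required. Put $K_{ii}=0$ and $K_{ij}=2|t_{ij}|+8|U_{ij}|$ for $i\ne j$. We assume that, for some $0<\delta\le1$ and $M<\infty$,
\begin{equation}
2|t_{ii}|+4|U_{ii}|+\sum_jK_{ij}|i-j|^\delta\le M\qquad\text{for all }i.
\label{A}
\end{equation}
Gibbs averages at inverse temperature $\beta<\infty$ are written $\av{\cdot}$. Quasi-averages are defined with
\[
H_h=H-h\sum_{i,j}(g_{ij}c_{i\dn}c_{j\up}+\text{h.c.}),
\]
where $g$ is bounded and of finite range, by letting $\Lambda\uparrow\Gamma$ and then $h\to0$.

For a real function $\theta$ and a matrix $G$ define
\[
Q=\sum_i\theta_in_i,\qquad
\|G\|_\theta^2=\sum_{i,j}|G_{ij}|^2(\theta_i-\theta_j)^2 .
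\]
Bogoliubov's inequality~\cite{Ho} gives, for any operator $A$,
\begin{equation}
|\av{[Q,A]}|^2\le\beta\|A\|^2\av{[[Q,H],Q]} .
\label{Bog}
\end{equation}
With $\gamma^\sigma_{ij}=\av{c^+_{i\sigma}c_{j\sigma}}$, the double commutator is
\begin{equation}
\av{[[Q,H],Q]}=-\sum_{i,j,\sigma}t_{ij}(\theta_i-\theta_j)^2\gamma^\sigma_{ij}
\le\|t\|_\theta\sum_\sigma\|\gamma^\sigma\|_\theta .
\label{dc}
\end{equation}
The usual proofs bound $\gamma^\sigma_{ij}$ by a constant. We shall show instead that, for all $\theta$,
\begin{equation}
\|\gamma^\sigma\|_\theta\le C\,\|K\|_\theta ,\qquad C=C(\beta,M,\delta,D).
\label{key}
\end{equation}
We prove this for every Hamiltonian of the form
\begin{equation}
H=\sum_iV_i+\sum_{\{i,j\}}W_{ij},\qquad
\|W_{ij}\|\le K_{ij},\qquad
\|V_i\|+\sum_jK_{ij}|i-j|^\delta\le M,
\label{class}
\end{equation}
where $V_i$ and $W_{ij}$ are even Hermitian operators on one and two sites. This class contains (\ref{H}), and also $H_h$ after enlarging $K$ and $M$.

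\paragraph{Reduction to anticommutators.}
Let $\tau_sO=e^{\ii sH}Oe^{-\ii sH}$. We use the formula of Hastings~\cite{Ha},
\begin{equation}
\av{XY}=\tfrac12\av{\{X,Y\}}+\frac1{2\ii\beta}\int_0^\infty
\frac{\av{\{X,\tau_sY-\tau_{-s}Y\}}}{\sinh(\pi s/\beta)}\,ds .
\label{Has}
\end{equation}
It follows in an eigenbasis of $H$ from
$\int_0^\infty\sin(\omega s)/\sinh(\pi s/\beta)\,ds=\frac\beta2\tanh\frac{\beta\omega}2$.
The kernel decays like $e^{-\pi s/\beta}$. To reach all temperatures we therefore need a bound of Lieb--Robinson type which grows more slowly than any exponential.

Write $c_{i\sigma}=(\psi_{i\sigma1}+\ii\psi_{i\sigma2})/2$, so that each site carries four Majorana operators $\psi$ with $\psi^2=1$. For odd $O$ put
\[
d_i(O)=\sum_{\psi\text{ at }i}\|\{\psi,O\}\| .
\]
The map $E_\psi O=\frac12(O-\psi O\psi)$ deletes the monomials of $O$ that contain $\psi$. These maps are commuting contractions, and $\|\{\psi,O\}\|=2\|O-E_\psi O\|$. Let $E_S$ be their product over all $\psi$ at the sites of a set $S$. Then
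\begin{equation}
\|O-E_SO\|\le\tfrac12\sum_{k\in S}d_k(O),\qquad
d_k(E_SO)\le 1_{k\notin S}\,d_k(O).
\label{cond}
\end{equation}
An odd operator $X$ supported in $S$ anticommutes with $E_SO$, so
\begin{equation}
\|\{X,O\}\|\le\|X\|\sum_{k\in S}d_k(O).
\label{loc}
\end{equation}

Call a matrix $G$ with non-negative entries \emph{admissible for the time} $s\ge0$ if
\[
d_i(\tau_{\pm s}O)\le\sum_kG_{ik}\,d_k(O)\qquad\text{for all $i$ and all odd $O$.}
\]
There are three rules.

\medskip\noindent
(i) If $G$ and $G'$ are admissible for $s$ and $s'$, then $GG'$ is admissible for $s+s'$. This is immediate.

\medskip\noindent
(ii) The matrix $P(s)=\exp[8s(M\mathbf 1+K)]$ is admissible for $s$. This is the standard Lieb--Robinson argument~\cite{HK}. With $O_s=\tau_sO$,
\[
\frac d{ds}\{\psi,O_s\}=\ii[H,\{\psi,O_s\}]-\ii\{[H,\psi],O_s\}.
\]
The first term preserves the norm. For $\psi$ at $i$, (\ref{loc}) bounds the norm of the second by $2Md_i(O_s)+2\sum_jK_{ij}d_j(O_s)$. Sum over the four $\psi$ and iterate the resulting integral inequality.

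\medskip\noindent
(iii) If $G$ is admissible for $s$, so is the matrix with entries $\min(G_{ik},4)$. To see this, fix $i$ and take $S=\{k:G_{ik}>4\}$. By (\ref{cond}),
\[
d_i(\tau_{\pm s}O)\le8\|O-E_SO\|+d_i(\tau_{\pm s}E_SO)
\le4\sum_{k\in S}d_k(O)+\sum_{k\notin S}G_{ik}d_k(O).
\]

\paragraph{The growth rate is zero.}
Put $|G|_0=\max_i\sum_kG_{ik}$ and $|G|_\delta=\max_i\sum_kG_{ik}|i-k|^\delta$. Let $\mathcal N$ stand for either $|\cdot|_\delta$ or $\|\cdot\|_\theta$. For symmetric matrices with non-negative entries,
\begin{equation}
\mathcal N(G_1\cdots G_\ell)\le\sum_{a=1}^\ell\mathcal N(G_a)\prod_{a'\ne a}|G_{a'}|_0 .
\label{Leib}
\end{equation}
This follows from the triangle inequality along the chain of indices. For $\|\cdot\|_\theta$, which is a Hilbert--Schmidt norm, one also uses that the operator norm of $G_a$ is at most $|G_a|_0$. In particular,
\begin{equation}
|P(s)|_0\le e^{16Ms},\qquad \mathcal N(P(s))\le8s\,e^{16Ms}\mathcal N(K).
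\label{P}
\end{equation}

Say that a rate $\lambda>0$ is \emph{reached} if there is an $s_0>0$, depending only on $\lambda,M,\delta,D$, with the following property. Every Hamiltonian (\ref{class}) has a symmetric matrix $G$, admissible for $s_0$, such that $G\le P(s_0)$ entrywise and $|G|_0\le e^{\lambda s_0}$. By (ii), the rate $16M$ is reached.

Suppose that $\lambda$ is reached, and let $G'=\min(G^\ell,4)$ entrywise. This matrix is symmetric, admissible for $\ell s_0$, and bounded by $P(\ell s_0)$. By (\ref{Leib}) and (\ref{P}),
\[
|G'|_\delta\le C_0\,\ell\, e^{\lambda\ell s_0},\qquad C_0=8Ms_0e^{16Ms_0}.
\]
Split a row of $G'$ at the distance $R=e^{\lambda\ell s_0/(D+\delta)}$. This gives
\[
|G'|_0\le4(3R)^D+R^{-\delta}|G'|_\delta
\le(4\cdot3^D+C_0\ell)\,e^{\lambda\ell s_0D/(D+\delta)} .
\]
Taking $\ell$ large, we see that the rate $\lambda(D+\delta/2)/(D+\delta)$ is reached. By repetition, every positive rate is reached. (Self-improving bounds of this kind are familiar in long-range percolation~\cite{Tr}.)

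Now take $\lambda=\pi/2\beta$. For $s=\ell s_0+u$ with $0\le u<s_0$, the matrix $G(s)=G^\ell P(u)$ is admissible for $s$. By (\ref{Leib}) and (\ref{P}),
\[
\|G(s)\|_\theta\le8e^{32Ms_0}\,s\,e^{\lambda s}\,\|K\|_\theta .
\]
Since $d_k(c_{j\sigma})=2\delta_{kj}$, equations (\ref{Has}) and (\ref{loc}) give, for $i\ne j$,
\[
|\gamma^\sigma_{ij}|\le\frac2\beta\int_0^\infty\frac{G_{ij}(s)}{\sinh(\pi s/\beta)}\,ds .
\]
Minkowski's inequality now yields (\ref{key}), because $s\,e^{\pi s/2\beta}/\sinh(\pi s/\beta)$ is integrable.

\paragraph{Quasi-averages.}
Let $A$ be a local operator of charge $q\ne0$, meaning $[\sum_in_i,A]=qA$. Let $\theta$ have finite support and equal $1$ on the support of $A$. Passing from $H$ to $H_h$, with $|h|\le1$, changes $\|K\|_\theta$ and the double commutator by at most $C_\theta|h|$. Hence (\ref{Bog})--(\ref{key}) give
\begin{equation}
q^2|\av{A}_h|^2\le\|A\|^2\big(C\|K\|_\theta^2+C'_\theta|h|\big).
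\label{qa}
\end{equation}
The constants do not depend on $\Lambda$, and $C$ does not depend on $\theta$. The same bound holds with $AB$ in place of $A$ if $B$ is supported where $\theta=0$.

The network with conductances $K_{ij}^2$ is called \emph{recurrent} if, for every finite set $S$, there are finitely supported functions $\theta$, equal to $1$ on $S$, with $\|K\|_\theta$ arbitrarily small.

Consider a film. Let $\varrho_i$ be the in-plane distance from $i$ to a given site $x$. For an integer $r\ge1$ put
\[
\varphi_i=\max\Big(0,\ \ln\frac{1+r}{1+\varrho_i}\Big).
\]
If $\varrho_i\le\varrho_j$, then $0\le\varphi_i-\varphi_j\le\ln\big(1+|i-j|/(1+\varrho_i)\big)$, and the difference vanishes unless $\varrho_i<r$. Also $\sum_{\varrho_i<r}(1+\varrho_i)^{-2}\le16L\ln(1+r)$. Therefore
\begin{equation}
\|K\|_\varphi^2\le32L\,M_2\ln(1+r),\qquad M_2=\sup_i\sum_jK_{ij}^2|i-j|^2 .
\label{log}
\end{equation}
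If $M_2<\infty$, the functions $\theta=\min\big(1,2\varphi/\ln(1+r)\big)$ with $r\to\infty$ show that the network is recurrent. We have proved the following.

\begin{theorem}
Assume (\ref{A}), and let the network with conductances $K_{ij}^2$ be recurrent. Then, for every $\beta<\infty$ and every local operator $A$ of non-zero charge,
\[
\lim_{h\to0}\ \sup_\Lambda|\av{A}_h|=0 .
\]
At $h=0$, $\av{AB}\to0$ as the support of $B$ recedes from that of $A$, uniformly in $\Lambda$ and in $\|B\|\le1$. In a film with any finite number of layers, the recurrence hypothesis holds whenever
\[
\sup_i\sum_j\big(|t_{ij}|^2+|U_{ij}|^2\big)|i-j|^2<\infty .
\]
\end{theorem}

When $M_2<\infty$, the bounds for a film are uniform under translations of $A$. So the smeared order parameter of~\cite{BR} vanishes for every smooth smearing function.

\paragraph{Decay of pair correlations.}
We stay in a film, set $h=0$, and assume in addition that
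\begin{equation}
\sum_jK_{ij}^2|i-j|^{2+\delta}\le M\qquad\text{for all }i.
\label{A2}
\end{equation}
Let $A=c^+_{x\up}c^+_{x'\dn}c_{y'\dn}c_{y\up}$ with $|x-x'|,|y-y'|\le r_0$. Let $r\ge1$ be the in-plane distance from $x$ to $y$. We use the complex rotation of McBryan and Spencer~\cite{MS} in the form given in~\cite{KT}, with $\theta=-\kappa\varphi$ and $0<\kappa\le\delta/2$.

Conjugation by $e^Q$ multiplies $A$ by a number not exceeding $(1+r_0)(1+r)^{-2\kappa}$. It turns $H$ into $H+W$ plus an anti-Hermitian term, where
\[
W=\sum_{i,j,\sigma}t_{ij}\big[\cosh(\theta_i-\theta_j)-1\big]c^+_{i\sigma}c_{j\sigma}.
\]
Trotter's formula and H\"older's inequality remove the anti-Hermitian term. Convexity of $u\mapsto\ln\Tr e^{-\beta(H+uW)}$ then gives
\begin{align*}
|\av A|&\le(1+r_0)(1+r)^{-2\kappa}\,\frac{\Tr e^{-\beta(H+W)}}{\Tr e^{-\beta H}}\\
&\le(1+r_0)(1+r)^{-2\kappa}\,e^{-\beta\av W_{H+W}} .
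\end{align*}
We have $\cosh(\theta_i-\theta_j)\le(2|i-j|)^{\delta/2}$. So $H+W$ belongs to the class (\ref{class}) with $K'_{ij}=K_{ij}(2|i-j|)^{\delta/2}$, $\delta/2$ and $2M$ in place of $K_{ij}$, $\delta$ and $M$. Use $\cosh u-1\le\frac12u^2\cosh u$, then (\ref{key}) for $H+W$, then (\ref{log}) for $K'$. The result is
\[
\beta|\av W_{H+W}|\le C\|K'\|_\theta^2\le C_1L\kappa^2\ln(1+r),
\]
with $C_1=C_1(\beta,M,\delta)$. We choose $\kappa=c/L$ with $c=\min(\delta/2,1/C_1)$ and obtain the following.

\begin{theorem}
In a film of $L$ layers satisfying (\ref{A}) and (\ref{A2}), for every $\beta<\infty$ there is $c=c(\beta,M,\delta)>0$ such that, for all $\Lambda$,
\[
|\av{c^+_{x\up}c^+_{x'\dn}c_{y'\dn}c_{y\up}}|\le(1+r_0)(1+r)^{-c/L}.
\]
The hypotheses hold, for suitable $\delta$ and $M$, whenever $|t_{ij}|+|U_{ij}|\le C(1+|i-j|)^{-\alpha}$ with $\alpha>2$.
\end{theorem}

This covers every power law that is summable in a plane. Replacing $n_i$ by $n_{i\up}-n_{i\dn}$ in $Q$ gives the same decay for $\av{S^+_xS^-_y}$.

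\subsection{Hubbard model of fermions: existence of LRO}

We now show that a film can order when the criterion fails. LRO at $T>0$ in the Hubbard model itself has recently been obtained in dimensions $d\ge4$ by Mishra and Senthilkumar~\cite{MiS}. We take a different route, which combines Dyson's hierarchical couplings~\cite{Dy} with reflection positivity at flux $\pi$~\cite{Li94,JP}.

Fix $L\ge1$ and $\nu>0$. Cut the film into boxes of $m\times m\times L$ sites with $m$ even. We call these boxes grains. Label the sites of a grain by $a=0,\dots,n$, where $n+1=Lm^2$, and call the sites with $a\ge1$ leaves.

The grains are indexed by $\mathbb Z^2$. Expand both coordinates in base $-2$ and interlace the digits. A grain then becomes a binary sequence $x=(x_1,x_2,\dots)$ with finitely many ones. Let $x^k$ be $x$ with its $k$th digit changed. The distance from $x$ to $x^k$ is of order $m2^{k/2}$. Let $\Lambda_k$ be the union of the $2^k$ grains with $x_l=0$ for all $l>k$. These sets are boxes which increase to the film.

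The hopping is real and symmetric. Its only non-zero entries are, for $a\ge1$ and $k\ge1$,
\begin{equation}
t_{(x,0),(x,a)}=-\frac1{8n},\qquad
t_{(x,a),(x^k,a)}=(-1)^{x_1+\dots+x_{k-1}}\,t'w_k ,
\label{hier}
\end{equation}
where $t'>0$ and $w_k=(2^{\nu/2}-1)2^{-\nu k/2}$, so that $\sum_kw_k=1$. A bond of length $r$ has amplitude of order $r^{-\nu}$. On $\Lambda=\Lambda_N$ we take
\begin{equation}
H=\sum_{p,q,\sigma}t_{pq}c^+_{p\sigma}c_{q\sigma}
-\sum_p\big(n_{p\up}-\tfrac12\big)\big(n_{p\dn}-\tfrac12\big).
\label{Hh}
\end{equation}
Up to a constant this is of the form (\ref{H}), and (\ref{A}) holds for $\delta<\min(\nu,1)$. With $\Delta_p=c_{p\dn}c_{p\up}$, the order parameter and the perturbed Hamiltonian are
\[
X=\frac1{|\Lambda|}\sum_p(\Delta_p+\Delta_p^+),\qquad H_h=H-h|\Lambda|X .
\]

For $\nu\ge1$ the network is recurrent. Indeed, for $k\le k'$, the bonds from $\Lambda_k$ to the complement of $\Lambda_{k'}$ have total conductance at most $C2^{k-k'}$. Hence $\theta=R^{-1}\sum_{k=R}^{2R-1}1_{\Lambda_k}$ equals $1$ on $\Lambda_R$ and has $\|K\|_\theta^2\le C'/R$.

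From now on $\nu<1$, so that $I=\sum_k2^{-k}w_k^{-2}$ is finite. Note that $I\ge\frac12$. We choose
\begin{equation}
\epsilon=10^{-3},\qquad n\ge20I\epsilon^{-3},\qquad
b=\frac I{\epsilon^2nt'^2},\qquad \beta\ge b+\epsilon .
\label{par}
\end{equation}
The amplitude $t'\le\frac14$ is taken small after $n$ is fixed, and in particular $b\ge1$. We write $O(s)=e^{sH}Oe^{-sH}$ for $0\le s\le\beta$, and $\T$ for fermionic time ordering. By H\"older's inequality, a time-ordered average is bounded by the product of the norms of its factors.

\paragraph{A reflection inequality.}
Suppose that the Majorana operators split into two families $\psi_\mu$ and $\psi'_\mu$. Let $\vartheta$ be the antilinear homomorphism with $\vartheta\psi_\mu=\psi'_\mu$. Suppose that
\begin{equation}
H=H_-+\vartheta H_-+\ii v\sum_{\mu\in\mathcal I}\psi_\mu\psi'_\mu,\qquad v>0,
\label{RP}
\end{equation}
where $H_-$ is even, Hermitian and built from the $\psi_\mu$. For $z=(\mu,s)$ in $\Omega=\mathcal I\times[0,\beta]$ write $\psi(z)=\psi_\mu(s)$. For antisymmetric $f\in L^2(\Omega^2)$ put
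\[
F=\int f(z,z')\,\psi(z)\psi(z'),\qquad F'=\int\overline{f(z,z')}\,\psi'(z)\psi'(z').
\]
We claim that
\begin{equation}
\av{\T F'^2}=\overline{\av{\T F^2}},\qquad
\av{\T FF'}\ge\operatorname{Re}\av{\T F^2}-\|f\|_2^2/v^2 .
\label{IR}
\end{equation}
This will play the role of Gaussian domination in~\cite{DLS}.

Let $\Phi_r(z_1,\dots,z_r)$ be the average of $\T\psi(z_1)\cdots\psi(z_r)$ for the Hamiltonian $H_-$. It is antisymmetric, is bounded by $1$, and vanishes for odd $r$. The corresponding average for $\vartheta H_-$ is $\overline{\Phi_r}$.

Expand in $v$. At order $r$, moving all the $\psi$ to the left of all the $\psi'$ produces the factor $(-\ii v)^r(-1)^{r(r-1)/2}$, which equals $v^r$ for even $r$. Let $\psi(u)$ and $\psi'(u')$ denote products of even numbers $j$ and $j'$ of fields. Let $Z$ be the partition function and $Z_0$ its value at $v=0$. Then
\[
\frac Z{Z_0}\av{\T\psi(u)\psi'(u')}
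=\sum_r\frac{v^r}{r!}\int_{\Omega^r}\Phi_{j+r}(u,z)\,\overline{\Phi_{j'+r}(u',z)}\,dz .
\]
Let $\Psi$ be the vector with components $v^{r/2}\Phi_r/\sqrt{r!}$ in the fermionic Fock space over $L^2(\Omega)$. It lies in the domain of every power of the number operator. With the annihilation operators $a(z)$ of this space, put $B=\int f(z,z')a(z')a(z)$. The expansion says that $Z/Z_0=\|\Psi\|^2$ and
\[
\av{\T F^2}=\overline{\av{\T F'^2}}=\frac{(\Psi,B^2\Psi)}{v^2\|\Psi\|^2},\qquad
\av{\T FF'}=\frac{\|B\Psi\|^2}{v^2\|\Psi\|^2}.
\]
The anticommutation relations give
\[
[B,B^+]=2\|f\|_2^2-4\int B_z^+B_z\,dz\le2\|f\|_2^2,\qquad B_z=\int f(z,z')a(z')\,dz' .
\]
Therefore
\[
2\operatorname{Re}(B^+\Psi,B\Psi)-2\|B\Psi\|^2\le\|B^+\Psi\|^2-\|B\Psi\|^2\le2\|f\|_2^2\|\Psi\|^2 ,
\]
which proves (\ref{IR}).

\paragraph{From one grain to the whole film.}
Fix $k\le N$. For $p=(x,a)$ with $x_k=0$, put $p'=(x^k,a)$. Let $\zeta_p=(-1)^{x_1+\dots+x_{k-1}}$ if $p$ is a leaf, and give $\zeta_p$ the opposite sign if $a=0$. Define
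\[
\vartheta c_{p\sigma}=\ii\zeta_pc^+_{p'\sigma},\qquad
\vartheta c^+_{p\sigma}=-\ii\zeta_pc_{p'\sigma}.
\]
For $p$ and $q$ in the half $x_k=0$, (\ref{hier}) gives $t_{p'q'}=-\zeta_p\zeta_qt_{pq}$. Hence $\vartheta$ maps the hopping of this half to that of the other half. It does the same for the interaction, since $\vartheta n_{p\sigma}=1-n_{p'\sigma}$. Moreover,
\[
\zeta_p(c^+_{p\sigma}c_{p'\sigma}+\text{h.c.})
=\frac\ii2\sum_{l=1,2}\psi_{p\sigma l}\,\vartheta\psi_{p\sigma l}.
\]
So (\ref{Hh}) has the form (\ref{RP}) with $v=t'w_k/2$, and $\mathcal I$ labels the Majorana operators on the leaves of the half $x_k=0$.

For a leaf $p$ define the smeared pair field
\[
F_p=\frac1{b\epsilon}\int_0^bds\int_s^{s+\epsilon}ds'\,
\big[c_{p\dn}(s)c_{p\up}(s')+c^+_{p\up}(s')c^+_{p\dn}(s)\big].
\]
Under $\T$ the bracket equals
$\frac\ii2[\psi_{p\dn1}(s)\psi_{p\up2}(s')+\psi_{p\dn2}(s)\psi_{p\up1}(s')]$.
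The antisymmetric kernel of $F_p$ therefore has squared norm $1/(4b\epsilon)$. The definition of $\vartheta$ gives $(F_p)'=F_{p'}$.

Let $\bar F_k$ be the mean of $F_p$ over the $n2^k$ leaves of $\Lambda_k$, and put $R_k=\operatorname{Re}\av{\T\bar F_k^2}$. Then $\bar F_k=\frac12(\bar F_{k-1}+\bar F'_{k-1})$, and the kernel of $\bar F_{k-1}$ has squared norm $1/(4b\epsilon n2^{k-1})$. By (\ref{IR}),
\[
R_k\ge R_{k-1}-\frac{2^{-k}w_k^{-2}}{b\epsilon nt'^2}.
\]
Summing over $k$ and using (\ref{par}), we get
\begin{equation}
R_N\ge R_0-\epsilon .
\label{rec}
\end{equation}

Next we remove the smearing. Let $X_k$ be the mean of $\Delta_p+\Delta_p^+$ over the leaves of $\Lambda_k$, and put
\[
S_k=\frac1{b^2}\int_0^b\!\!\int_0^b\av{\T X_k(s)X_k(u)}\,ds\,du .
\]
For a leaf, $\|[H,c_{p\sigma}]\|\le\frac12+\frac1{8n}+t'\le1$. The product $F_pF_q$ has four terms, each with times $s,s'$ and $u,u'$. If $|s-u|>\epsilon$, moving $s'$ to $s$ and $u'$ to $u$ preserves the time order and changes each term by at most $2\epsilon$. The other pairs $(s,u)$ form a fraction at most $2\epsilon/b$, and there each term changes by at most $2$. Hence $|R_k-S_k|\le24\epsilon$.

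H\"older's inequality also gives $S_N\le\av{X_N^2}$. Together with (\ref{rec}),
\begin{equation}
\av{X_N^2}\ge S_0-49\epsilon .
\label{red}
\end{equation}

\paragraph{Order within one grain.}
Write $H=\sum_xH_x+\frac12\sum_xY_x$. Here $H_x$ is the Hamiltonian of the isolated grain $x$, and $Y_x$ is the hopping between $x$ and the other grains. We have $\|Y_x\|\le2nt'$. The substitutions $c_{(x,a)\sigma}\to(-1)^{\sum_{l>k}x_l}c_{(x^k,a)\sigma}$ preserve $H$, so all grains are equivalent.

Let $E_0$ be the lowest eigenvalue of $H_x$. The empty state shows that $E_0\le-(n+1)/4$. The hopping inside the grain has norm at most $\frac14$, and a singly occupied site costs an interaction energy $\frac12$. Hence $H_x\ge E_0+\frac14$ on all sectors with $N_\up\ne N_\dn$.

Put $\varepsilon_0=-1$ and $\varepsilon_a=1$ for leaves. The pseudospin of the grain,
\[
J^+=J^1+\ii J^2=\sum_a\varepsilon_a\Delta^+_{(x,a)},\qquad
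J^3=\tfrac12\sum_a(n_{(x,a)}-1),
\]
commutes with $H_x$~\cite{Ya}. The substitution $c_{(x,a)\dn}\to\varepsilon_ac^+_{(x,a)\dn}$ turns $\mathbf J$ into the spin, the attraction into a repulsion, and the condition $N_\up=N_\dn$ into half filling.

We now use Lieb's theorem~\cite{Li89}. Consider the half-filled repulsive Hubbard model with real hopping on a connected bipartite graph with an even number of sites. Its ground states have spin equal to half the difference of the sublattice sizes. Here that spin is $(n-1)/2$, so $\mathbf J^2=(n^2-1)/4$ on all ground states of $H_x$.

Let $e=\av{H_x}-E_0$, and let $P_{\rm odd}$ be the probability that the grain contains an odd number of particles. Then $P_{\rm odd}\le4e$. Since $Y_x$ reverses the parity of the grain,
\[
|\av{Y_x}|\le2\|Y_x\|\sqrt{P_{\rm odd}}\le8nt'\sqrt e .
\]
Apply the Gibbs variational principle, with a product of ground states of the grains as trial state. In that state each $Y_x$ has mean zero. The entropy per grain is at most $(n+1)\ln4\le3n$. So
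\[
e\le4nt'\sqrt e+3n/\beta\le4nt'\sqrt e+n^2t'^2 .
\]
It follows that
\begin{equation}
e\le25n^2t'^2,\qquad|\av{Y_x}|\le40n^2t'^2 .
\label{en}
\end{equation}
The gap of $H_x$ above its ground space depends only on $n$. We may thus take $t'$ so small that the grain lies in this space with probability at least $1-\epsilon$.

Put $\xi=2J^1/n$ for the grain $\Lambda_0$. The whole hopping graph is bipartite and the hopping is real, so the Gibbs state is invariant under global pseudospin rotations. Therefore
\[
\av{\xi^2}=\frac4{3n^2}\av{\mathbf J^2}\ge\tfrac13(1-n^{-2})(1-\epsilon)\ge\tfrac13-\epsilon .
\]
Two commutations with $\Delta_p+\Delta_p^+$ return $c_{p\sigma}$ to itself. Hence $[\xi,[H,\xi]]=-Y_0/n^2$. Use $e^{-u}\ge1-u$ in an eigenbasis of $H$, and then (\ref{en}) and (\ref{par}). For $0\le s\le b$ this gives
\[
\av{\xi(s)\xi}\ge\av{\xi^2}-\frac s2\av{[\xi,[H,\xi]]}
\ge\av{\xi^2}-20bt'^2\ge\tfrac13-2\epsilon .
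\]
As $\|\xi-X_0\|\le1/n$, we obtain $S_0\ge\frac13-3\epsilon$. Finally, $\|X-X_N\|\le2/(n+1)$, and (\ref{red}) gives
\[
\av{X^2}\ge\tfrac13-53\epsilon>\tfrac14 .
\]

\paragraph{The quasi-average.}
That LRO implies symmetry breaking is a general principle~\cite{KT93}. Here is a short proof for our case. Let $\rho$ be the Gibbs state at $h=0$, and put
\[
\rho_\pm=u_\pm\rho\,u_\pm,\qquad u_\pm=\cos\frac{\pi X}4\pm\sin\frac{\pi X}4 .
\]
A gauge rotation reverses $X$ and preserves $H$. So $\rho_\pm$ are states, and they have equal energies and equal entropies. Their mean is $\frac12\sum_\pm e^{\pm\ii\pi X/4}\rho\,e^{\mp\ii\pi X/4}$.

Consequently the entropy of $\rho_+$ is at least that of $\rho$ minus $\ln2$. Its energy exceeds that of $\rho$ by at most $\|[H,X]\|$, which is bounded uniformly in $N$. Since $\|X\|\le1$,
\[
\Tr\rho_+X=\av{X\sin(\pi X/2)}\ge\av{X^2}\ge\tfrac14 .
\]
For $h>0$, the free energy of $H_h$ therefore obeys $\mathcal F(h)\le\mathcal F(0)-h|\Lambda|/4+C$. By concavity, $\av X_h\ge\frac14-C/(h|\Lambda|)$. We have proved the following.

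\begin{theorem}
Consider the model (\ref{hier}), (\ref{Hh}) on a film with any number $L\ge1$ of layers.
\begin{enumerate}
\item[(a)] If $\nu\ge1$, Theorem 1 applies for all $n$ and $t'$, and there is no LRO at any $T>0$.
\item[(b)] If $\nu<1$, take $n$ large and then $t'$ small. There is $\beta_0<\infty$ such that, for all $\beta\ge\beta_0$,
\[
\av{X^2}\ge\tfrac14\quad\text{for every }N,\qquad
\liminf_{N\to\infty}\av X_h\ge\tfrac14\quad\text{for every }h>0 .
\]
\end{enumerate}
\end{theorem}

In this model $\sum_j|t_{ij}|^2|i-j|^\mu$ is bounded for every $\mu<2\nu$. The second moment in Theorem 1 therefore cannot be replaced by any lower moment.

\subsection{Hubbard model of bosons}

For the nearest-neighbour models of~\cite{BR}, fermions and bosons behave alike. With long-range hopping they do not. Consider
\[
H=\sum_{i,j}t_{ij}b^+_ib_j+\sum_{i,j}U_{ij}N_iN_j,\qquad N_i=b_i^+b_i ,
\]
on $\mathbb Z^2$, with $t_{ij}=-|i-j|^{-\alpha}$ for $i\ne j$ and $2<\alpha<4$. Take $U=0$. Measured from its minimum, the band is
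\[
\omega(k)=\sum_{x\ne0}|x|^{-\alpha}(1-\cos k\cdot x)\ge c|k|^{\alpha-2}.
\]
The critical density $(2\pi)^{-2}\int(e^{\beta\omega(k)}-1)^{-1}d^2k$ is then finite, so the gas condenses at $T>0$ when the density is high enough. Classical rotators also order in this range of $\alpha$~\cite{KP}.

By Theorem 2, fermions with the same hopping have no pairing LRO at any $T>0$, whatever on-site interaction and filling they are given. The step of the proof which has no bosonic counterpart is (\ref{Has}). The Fermi function is analytic in a strip around the real axis, whereas the Bose function has a pole at zero frequency.

\bigskip

In conclusion, adding finitely many layers does not produce LRO. For fermions, neither does any summable power-law hopping. Order at $T>0$ requires the network of squared couplings to be transient, and Theorem 3 realizes such order, in three layers for example. Our results have two limitations. Unlike the bounds of~\cite{KT,BFU}, Theorems 1 and 2 require the interaction $U_{ij}$ to decay. Also, the films of Theorem 3 are sparse and not translation invariant. They show that the moment condition is sharp, but they do not decide the case of a pointwise bound $|t_{ij}|\le C|i-j|^{-\alpha}$ with $1\le\alpha\le2$.

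\end{document}
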